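# Uniqueness and Stability of the Ring-Cavity Supersolid at Any Pump Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driven-dissipative supersolid minimizes no energy, so neither its uniqueness nor its stability is guaranteed. We establish both, within mean-field theory, for a transversely pumped condensate in a lossy ring cavity, keeping all atomic momentum states and the backscattering between the cavity modes. Let $\Delta_c$ be the pump–cavity detuning and $NU<0$ the collective light shift. For $\Delta_c<2NU$ the supersolid is unique up to translation and emerges continuously at threshold; the factor 2 is optimal. For $\Delta_c\le4NU$ every lattice-periodic excitation not protected by symmetry is damped, at any pump strength above threshold and any nonzero loss rate. The proof rests on an exact, necessary and sufficient stability criterion that also allows contact interactions. The Goldstone mode is undamped but does not permit free motion: after a kick the crystal stops, while the superfluid fraction keeps flowing.

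---

*Introduction.*—In a supersolid, the same atoms form a crystal and support a superflow [1]. Cavity photons can supply the interaction that produces such order [2,3]. Mivehvar, Ostermann, Piazza, and Ritsch proposed a transversely pumped Bose–Einstein condensate (BEC) in a ring cavity, where photon loss respects translation symmetry [4]. They derived the self-ordering threshold. For one set of cavity parameters and a finite range of pump strengths, they found numerically that all excitations of the ordered state are damped except the Goldstone mode.

This behavior cannot be taken for granted elsewhere in parameter space. The related standing-wave system [5] can develop limit cycles and chaos [6,7]. A recent numerical survey also finds bistability and, with motion along the pump, instabilities at resonances between collective modes [8]. Analytical stability results exist for the two-level Dicke truncation [9], which fails in a deep lattice. We know of no proof of uniqueness or stability for the untruncated model in either geometry.

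The motion of the crystal has been studied separately. Cavity friction [10] has been fitted for a falling supersolid [11] and computed numerically for self-trapped wave packets [12]. Diffusion of a thermal atomic crystal was recently observed and explained by a rigid-body model [13].

Here we turn the numerical finding of Ref. [4] into a theorem covering all pump strengths, all loss rates, and a half-line of detunings. We then obtain the low-frequency motion of the crystal without assuming rigidity. Complete proofs are in the Supplemental Material (SM).

*Model.*—We use the mean-field equations of Ref. [4], with an added contact interaction $g\ge0$. Units are $\hbar=k_c=\omega_r=1$, where $k_c$ is the cavity wave number and $\omega_r$ the recoil frequency. For $N$ atoms with pump coupling $\eta$ and light shift $U$, define
$$\lambda=\sqrt N|\eta|,\qquad u=NU,\qquad \delta=-\Delta_c+u .$$
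The field decay rate is $\kappa>0$. Writing the running-wave amplitudes as $\alpha_\pm=\sqrt{N/2}\,(a\mp ib)$ gives
$$
\begin{aligned}
i\dot a&=(\delta+u\langle\cos2x\rangle-i\kappa)a+u\langle\sin2x\rangle b+\sqrt2\lambda\langle\cos x\rangle,\\
i\dot b&=(\delta-u\langle\cos2x\rangle-i\kappa)b+u\langle\sin2x\rangle a+\sqrt2\lambda\langle\sin x\rangle,\\
i\dot\psi&=(-\partial_x^2+V+g|\psi|^2)\psi .
\end{aligned}\tag{1}
$$
Here $V=u|\mathcal E|^2+2\lambda\,\mathrm{Re}\,\mathcal E$ with $\mathcal E=\sqrt2(a\cos x+b\sin x)$. Averages are taken over the density $n=|\psi|^2$, normalized to one on a cell of length $2\pi$.

*Steady State and Continuous Symmetry Breaking.*—By a supersolid state we mean a stationary solution with nonzero cavity field and a positive wavefunction $\psi_0$. After a translation, such a state has $b=0$, even $\psi_0$, and $C\equiv\langle\cos x\rangle>0$ (SM). Set $B=\langle\cos2x\rangle$, $\delta_e=\delta+uB$, and $\delta_o=\delta-uB$. Then
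$$a=-\frac{\sqrt2\lambda C}{\delta_e-i\kappa}\equiv-|a|e^{i\theta},\qquad \tan\theta=\frac{\kappa}{\delta_e},$$
and, up to a constant,
$$V=-V_1(\cos x+\rho\cos2x),\qquad V_1=\frac{4\lambda^2C\delta_e}{\delta_e^2+\kappa^2},\qquad\rho=-\frac{uC}{2\delta_e}.\tag{2}$$
The uniform state loses stability at $\lambda_c^2=(\delta^2+\kappa^2)/4\delta$ [4].

**Theorem 1.** *Let $g=0$ and $\Delta_c<2NU\le0$. There is no supersolid state for $\lambda\le\lambda_c$. For each $\lambda>\lambda_c$ there is exactly one, up to translation, and its order parameter $C$ vanishes continuously as $\lambda\downarrow\lambda_c$. If instead $2NU<\Delta_c<NU$ and $\kappa$ is small, supersolid states also exist below $\lambda_c$.*

The hypothesis reads $\delta>|u|$: no arrangement of the atoms can shift the cavity into resonance.

*Collective Excitations and Stability.*—Excitations with nonzero quasimomentum decouple from the cavity at linear order and have real frequencies. We therefore consider lattice-periodic excitations at fixed atom number, omitting the global condensate phase.

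Parity separates them into two sectors. The even sector contains $\delta a$, with detuning $D=\delta_e$ and functions $e_k=\cos kx$. The odd sector contains $b$, with $D=\delta_o$ and $e_k=\sin kx$.

In either sector, let $0<\omega_1<\omega_2<\dots$ be the Bogoliubov frequencies in the frozen lattice and $\nu_j(x)$ their real density profiles. The frequencies are simple for $g=0$ by Sturm–Liouville theory; for $g>0$ we assume this. With $\delta n=\sum_jq_j\nu_j$ and $h_j\equiv\int h\nu_j\,dx$, the standard equation of motion and $f$-sum rule are
$$\ddot q_j+\omega_j^2q_j=-2\omega_j(\delta V)_j,\qquad\sum_j\omega_jh_j^2=\langle h'^2\rangle.\tag{3}$$

Write the field fluctuation as $e^{i\theta}(\zeta_1+i\zeta_2)$ and define real functions $G_1,G_2$ by
$$G_1+iG_2=e^{-i\theta}(\sqrt2\lambda e_1+ua\,e_2)=\frac{V_1}{2|a|}\,(e_1+2\rho e_2-i\tan\theta\,e_1).\tag{4}$$
Eliminating the atoms at frequency $\omega$ leaves $M(\omega)\zeta=0$, where
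$$M=D-\Sigma+(\kappa-i\omega)\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\Sigma=\sum_j\frac{\mathbf p_j\mathbf p_j^{\mathsf T}}{\omega_j^2-\omega^2},\tag{5}$$
and $\mathbf p_j=2\sqrt{\omega_j}\,(G_{1j},G_{2j})^{\mathsf T}$. Each residue of $\Sigma$ has rank one, so $F=\det M$ has only simple poles:
$$F(\omega)=D^2+(\kappa-i\omega)^2-\sum_j\frac{R_j}{\omega_j^2-\omega^2},\qquad
R_j=D|\mathbf p_j|^2-\sum_{l\ne j}\frac{(\mathbf p_j\times\mathbf p_l)^2}{\omega_l^2-\omega_j^2}.\tag{6}$$

**Theorem 2.** *For any $g\ge0$ and any $U$, a sector has no exponentially growing mode if and only if $F(0)\ge0$ and all $R_j\ge0$. If in addition all $R_j>0$, every eigenfrequency $\omega\neq0$ has $\mathrm{Im}\,\omega<0$.*

The cross products in Eq. (6) vanish for $U=0$. They appear when different atomic modes couple to different field quadratures, and a nearby higher mode can then make $R_j$ negative. Our main result excludes this at every lattice depth.

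**Theorem 3.** *Let $g=0$, $\Delta_c<0$, and $\Delta_c\le4NU\le0$. For every $\kappa>0$ and $\lambda>\lambda_c$, the lattice-periodic spectrum of the supersolid consists of one simple zero mode, the translation, and otherwise only of modes with $\mathrm{Im}\,\omega<0$. For each such parameter set, the state persists without growing modes for all sufficiently small $g>0$.*

The parameters of Ref. [4], $(\Delta_c,NU,\kappa)=(-8,-1,2)$, are included.

The proof uses a five-term recurrence for the Fourier coefficients of $\nu_j$. It shows that no mode is dark and that the direction of $\mathbf p_j$ is determined by $\omega_j$. The product $\mathbf p_j\times\mathbf p_l$ then contains a factor $\omega_l-\omega_j$, which cancels the resonant denominator.

*The Goldstone Mode.*—In the odd sector, translation invariance gives, for any $g$ and $U$,
$$M(0)=2\kappa\begin{pmatrix}0&1\\0&\mathcal A\end{pmatrix},\qquad\mathcal A=\frac{\delta_o-\Sigma_{22}(0)}{2\kappa}.\tag{7}$$
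Hence $F(\omega)=-2i\kappa\omega+O(\omega^2)$. Free motion would require a double zero, one for position and one for velocity. Loss leaves the first in place and, in a stable state, moves the second to $\omega=-i\gamma$, where
$$\gamma\Big[1+\sum_j\frac{R_j}{\omega_j^2(\omega_j^2+\gamma^2)}\Big]=2\kappa .\tag{8}$$
Thus the undamped mode of Ref. [4] is exact, but the frictionless motion inferred from it does not follow. This agrees with the drag found in Refs. [11–13].

*Experimental Signatures.*—The relative phase of the two output fields measures the crystal displacement $X$. Suppose the condensate receives a small uniform velocity $v$. In linear response and in the long-time average, the crystal stops after a finite distance, while the atoms retain the mean velocity $f_sv$. Here
$$f_s=\frac{(2\pi)^2}{\int dx/n}$$
is Leggett's superfluid fraction [1]. For $U=0$ and any $g$, the stopping distance is
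$$\Delta X=(1-f_s)\frac{\lambda_c^2\,v}{2\kappa|a|^2}.\tag{9}$$
The cavity output therefore measures $f_s$ directly.

Vacuum noise makes the crystal diffuse. To leading order in $1/N$, with $N_{\rm ph}=N|a|^2$ photons, the diffusion constant satisfies
$$2\mathcal D=\frac{\kappa}{2N_{\rm ph}}(1+\mathcal A^2).\tag{10}$$
This has the form of a laser linewidth with Henry factor $\mathcal A$ [14]. For $U=0$ one finds $\mathcal A=(\delta^2-\kappa^2)/2\kappa\delta$. Equation (10) then reproduces the cavity-scattering part of the rigid-body result [13], and shows that it holds for a soft crystal too when expressed through $N_{\rm ph}$.

*Outlook.*—Setting $b\equiv0$ gives the standing-wave model [5], with light shift $2U\cos^2x$. Theorem 1 and the even-sector part of Theorem 3 hold there as well, with translations reduced to $x\to x+\pi$.

Our stability results are linear and concern the one-dimensional mean-field dynamics. They do not address heating at finite $N$. In the window $4NU<\Delta_c<2NU$ the state is unique and Theorem 2 decides its stability, but we have not determined the signs of all $R_j$ there.

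---

# Supplemental Material

We prove Theorems 1–3 and derive Eqs. (5)–(10). Throughout we use $|a|^2=V_1C/2\delta_e$.

## I. Mean-Field Steady State

Equations (1) imply
$$\partial_t(|\alpha_+|^2-|\alpha_-|^2)=N\langle V'\rangle-2\kappa(|\alpha_+|^2-|\alpha_-|^2).$$
A stationary state has $\langle V'\rangle=0$, so $|\alpha_+|=|\alpha_-|$ and a translation sets $b=0$. The positive solution $\psi_0$ is the unique ground state in $V$, hence even. A shift by $\pi$, if needed, makes $C>0$.

Now let $g=0$, $u\le0$, and $\delta>|u|$, so that $V_1>0$ and $\rho\ge0$. The operator $H=-\partial_x^2+V$, with $V$ from Eq. (2), has ground energy $E_0<0$. Its off-diagonal plane-wave elements are nonpositive, so $\psi_0$ has positive Fourier coefficients and $B>0$. Equation (2) also gives
$$2\rho(1-B)=\frac{|u|(1-B)}{\delta-|u|B}\,C<C.\tag{S1}$$

### Shape of the ground state

Write $c=\cos x$, $s=\sin x$, $\xi=\sqrt{2\rho V_1}$, and $-\psi_0'/\psi_0=s\,\varphi(c)$, where $\varphi$ is smooth on $[-1,1]$. Integration by parts gives $C=2\langle\varphi s^2\rangle$. With $\epsilon=-E_0-\xi^2/2$, the Schrödinger equation becomes
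$$(1-c^2)(\varphi_c+\varphi^2-\xi^2)+c(V_1-\varphi)=\epsilon.\tag{S2}$$

**Lemma 1.** *In a supersolid state, $\varphi>\xi\ge2\rho$ and $\varphi_c<0$ on $[-1,1]$.*

*Proof.* Ince's substitution [15], $\psi_0=e^{\xi c}f$, gives
$$(e^{2\xi c}f')'=[\epsilon-(V_1-\xi)c]\,e^{2\xi c}f .$$
Since $f'(0)=f'(\pi)=0$, the bracket changes sign exactly once, or vanishes identically when $V_1=\xi$. Thus $\varphi-\xi=-f'/(sf)$ has the sign of $V_1-\xi$. By Eq. (S2) this includes $c=\pm1$.

If $V_1\le\xi$, then $\xi\le2\rho$ and $C\le\xi(1-B)\le2\rho(1-B)$, contradicting Eq. (S1). Hence $V_1>\xi\ge2\rho$ and $\varphi>\xi$.

Differentiating Eq. (S2) twice, with $r=\varphi_c$, gives
$$(1-c^2)(r_{cc}+2\varphi r_c+2r^2)-5c\,r_c-(8c\varphi+4)r=2(\varphi^2-\xi^2).\tag{S3}$$
Scale $(V_1,\xi)\to z(V_1,\xi)$ with $0<z\le1$. The right side stays positive. For small $z$, Eq. (S2) gives $r=-z^2(V_1^2-\xi^2)/2+O(z^3)<0$.

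Suppose $r$ first touches zero at some $z\le1$. At an interior touching point, $r_c=0$ and $r_{cc}\le0$. At an endpoint, $c\,r_c\ge0$. In both cases the left side of Eq. (S3) is nonpositive, a contradiction. ∎

### Static response

Let $L=\psi_0^{-1}(H-E_0)\psi_0=-n^{-1}\partial_x n\,\partial_x$ and $\sigma=c+2\rho\cos2x$. Define
$$K_{hh'}=\frac{2V_1}{C}\,\mathrm{Cov}(h,L^{-1}h'),$$
where $L^{-1}$ acts after subtracting the mean.

We use Ginibre's inequality [16]: for plane rotators with weight $\exp\sum_{\mathbf m}J_{\mathbf m}\cos(\mathbf m\cdot\mathbf x)$, integer vectors $\mathbf m$, and $J_{\mathbf m}\ge0$, any two such cosines have nonnegative covariance. Imaginary-time evolution under $H$ is the Trotter limit of such a chain. Therefore
$$\mathrm{Cov}(\cos jx,\,e^{-tL}\cos kx)\ge0\qquad(t\ge0).\tag{S4}$$

**Lemma 2.** *In a supersolid state, $K_{cc}\le K_{\sigma\sigma}<1$.*

*Proof.* The first inequality follows by integrating Eq. (S4) over $t$.

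Suppose $Y(c)$ is increasing with $\mathrm{Cov}(Y,\cos2x)\ge0$, and $p(c)\ge0$ is decreasing. Chebyshev's inequality with weight $ns^2$ gives
$$\langle Yps^2\rangle\le\langle ps^2\rangle\frac{\langle Ys^2\rangle}{\langle s^2\rangle}\le\langle ps^2\rangle\langle Y\rangle,\qquad\text{so}\qquad \mathrm{Cov}(Y,ps^2)\le0.\tag{S5}$$
The inequality is strict if both functions are strictly monotone.

Take $Y=L^{-1}\sigma$. The function $\sigma-\langle\sigma\rangle$ is convex in $c$ and, by Eq. (S1), negative at $c=-1$. It therefore changes sign once, and
$$n\,\partial_xY=-\int_0^x(\sigma-\langle\sigma\rangle)\,n\,dx\le0\quad\text{on }[0,\pi].$$
So $Y$ increases with $c$, and $\mathrm{Cov}(Y,\cos2x)\ge0$ by Eq. (S4).

Direct calculation gives, up to additive constants,
$$Lc=\sigma-2(\varphi-2\rho)s^2,\qquad L\ln\psi_0=V_1\sigma-(\varphi^2-\xi^2)s^2.$$
Take the covariance of the first identity with $Y$ and of the second with $c$. Note that $\mathrm{Cov}(Y,Lc)=\mathrm{Cov}(\sigma,c)$ and $\mathrm{Cov}(c,L\ln\psi_0)=\langle\varphi s^2\rangle=C/2$. Lemma 1 and Eq. (S5) then yield
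$$\mathrm{Cov}(\sigma,Y)\le\mathrm{Cov}(\sigma,c)<\frac{C}{2V_1}.\qquad∎$$

Equations (4) and (5) now give, in the even sector,
$$\frac{F(0)}{\delta_e^2}=1-K_{\sigma\sigma}+\tan^2\theta\,\big(1-K_{cc}+K_{\sigma\sigma}K_{cc}-K_{\sigma c}^2\big)>0,\tag{S6}$$
since $K_{\sigma c}^2\le K_{\sigma\sigma}K_{cc}$.

### Proof of Theorem 1

Let $\Phi$ map $(C,B)\in[0,1]^2$ to the ground-state averages $(\langle\cos x\rangle,\langle\cos2x\rangle)$ in the potential (2). Supersolid states are its fixed points with $C>0$.

The Jacobian $\Phi'$ is the product of the static atomic and field responses. Reversing their order gives $M_0^{-1}\Sigma(0)$, where $M_0=M(0)+\Sigma(0)$. Hence, by Eq. (S6),
$$\det(1-\Phi')=\frac{F(0)}{\delta_e^2+\kappa^2}>0 .$$
Every fixed point with $C>0$ is thus nondegenerate and has index $+1$.

For small $C$, perturbation theory gives $\Phi_1=V_1[1+O(C^2)]$ and $\Phi_2=O(C^2)$. Wherever $B=\Phi_2$, it follows that
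$$\Phi_1/C=\lambda^2/\lambda_c^2+O(C^2).\tag{S7}$$

For $\lambda>\lambda_c$ and small $C_0>0$, the map $(\max\{\Phi_1,C_0\},\Phi_2)$ sends $[C_0,1]\times[0,1]$ into itself. By Eq. (S7) it has no boundary fixed point, and its fixed points are exactly the supersolid states. Their indices sum to one, so there is exactly one.

A fixed point at $\lambda\le\lambda_c$ would continue to all smaller $\lambda>0$ by the implicit function theorem, because Eq. (S7) prevents it from reaching $C=0$. This is impossible, since $\Phi_1=O(\lambda^2C)$ as $\lambda\to0$. The absence of a solution at $\lambda_c$ also forces $C\to0$ as $\lambda\downarrow\lambda_c$.

For the last claim, set $V_2=\rho V_1$ and $\beta=|u|/2\delta$. Perturbation theory gives
$$E_0=-\tfrac12V_1^2-\tfrac18V_2^2-\tfrac38V_1^2V_2+\tfrac7{32}V_1^4+\dots$$
Insert $C=-\partial E_0/\partial V_1$ and $B=-\partial E_0/\partial V_2$ in Eq. (2). The branch leaving the threshold obeys
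$$\frac{\lambda^2}{\lambda_c^2}=1+\Big[\frac78-\frac{3\beta}4-\Big(\frac{3\beta}4+\frac{\beta^2}2\Big)\frac{\delta^2-\kappa^2}{\delta^2+\kappa^2}\Big]V_1^2+O(V_1^4).$$
As $\kappa\to0$ the bracket tends to $\frac12(\frac12-\beta)(\frac72+\beta)$, which is negative for $0<\delta<|u|$. ∎

## II. Linearized Equations

Linearizing Eq. (1) gives $\delta V=2(G_1\zeta_1+G_2\zeta_2)$, up to a constant, and
$$\dot\zeta_2+\kappa\zeta_2+D\zeta_1+\!\int\! G_1\delta n\,dx=0,\qquad-\dot\zeta_1-\kappa\zeta_1+D\zeta_2+\!\int\! G_2\delta n\,dx=0.\tag{S8}$$
With Eq. (3) these yield Eq. (5), and $F=\det(D-\Sigma)+(\kappa-i\omega)^2$. The Cauchy–Binet formula gives
$$\det\Sigma=\sum_{j<l}\frac{(\mathbf p_j\times\mathbf p_l)^2}{(\omega_j^2-\omega^2)(\omega_l^2-\omega^2)},$$
and partial fractions give Eq. (6). All sums converge absolutely, because $\omega_j=j^2+O(1)$ and $\mathbf p_j$ decays faster than any power of $j$.

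Away from $\pm\omega_j$, the eigenfrequencies are the zeros of $F$. If $q_j$ is kept as a variable, the determinant becomes $(\omega_j^2-\omega^2)F$. Thus $\pm\omega_j$ is an eigenfrequency exactly when $R_j=0$.

### Proof of Theorem 2

We use a positivity argument familiar from passive oscillator baths [17]. Define
$$m(\omega)=-\frac{F(\omega)}\omega=2i\kappa+\omega-\frac{F(0)}\omega+\sum_j\frac{R_j}{2\omega_j^2}\Big(\frac1{\omega_j-\omega}-\frac1{\omega_j+\omega}\Big).\tag{S9}$$
If $F(0)\ge0$ and all $R_j\ge0$, then $\mathrm{Im}\,m\ge2\kappa$ for $\mathrm{Im}\,\omega\ge0$. So $F$ has no zero there except possibly $\omega=0$. This proves sufficiency and the statement on damping.

Conversely, suppose $F$ has no zero with $\mathrm{Im}\,\omega>0$. On the real axis $\mathrm{Im}\,m=2\kappa$ away from the poles. Hence $-1/m$ is analytic in the closed upper half-plane and has nonnegative imaginary part on the axis. It tends to zero on large semicircles passing midway between successive $\omega_j$.

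The minimum principle gives $\mathrm{Im}(-1/m)\ge0$, and so $\mathrm{Im}\,m\ge0$, throughout the upper half-plane. Approaching $0$ and $\omega_j$ from above forces $F(0)\ge0$ and $R_j\ge0$. ∎

## III. Stability at Any Pump Strength

Assume the hypotheses of Theorem 3. Then $\delta\ge3|u|$ and $B>0$, so
$$0\le\rho\le C/4,\qquad D\ge\delta_e>0.\tag{S10}$$
We have $F(0)>0$ in the even sector by Eq. (S6), and a simple zero at $\omega=0$ in the odd sector by Eq. (7). It remains to prove $R_j>0$. The argument is the same in both sectors.

### A recurrence for the transition densities

For $g=0$, $\nu_j=\psi_0\psi_j$ with $H\psi_j=(E_0+\omega_j)\psi_j$. Let $W=\psi_0\psi_j'-\psi_0'\psi_j$. The two Schrödinger equations give
$$W'=-\omega_j\nu_j,\qquad\nu_j'''=2V'\nu_j+(4V-4E_0-2\omega_j)\nu_j'+\omega_jW .$$
Differentiate the second equation and take Fourier coefficients, using $\int\nu_j\,dx=0$. The rapidly decaying sequence $y^j_k=\int e_k\nu_j\,dx$, $k\ge1$, then satisfies $J(\omega_j)y^j=0$. Here $J$ is the symmetric five-diagonal matrix with
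$$J_{kk}=A_k(\omega)=\frac{(\omega-k^2)^2+4|E_0|k^2}{kV_1}>0,\qquad J_{k,k+1}=-(2k+1),\qquad J_{k,k+2}=-\rho(2k+2).\tag{S11}$$

**Lemma 3.** *For every real $\omega$ there is a sequence with $|z_k|\le\rho^{k-1}$ and*
$$J(\omega)z=(-P,Q,0,0,\dots),\qquad0<P\le A_1(\omega)+3\rho,\qquad Q\ge3 .$$

*Proof.* For $\rho=0$ take $z=(-1,0,\dots)$. Otherwise put $z_k=(-1)^kv_k$. Row $k\ge3$ of $Jz$ vanishes when
$$\rho(2k-2)v_{k-2}=(2k-1)v_{k-1}+A_kv_k+\big[(2k+1)v_{k+1}-\rho(2k+2)v_{k+2}\big].$$
Start from $v_{k_0}=1$ and $v_k=0$ for $k>k_0$, and solve rows $k_0+1,\dots,3$ backward. If $0\le v_{i+1}\le\rho v_i$ for all $i\ge k-1$, the bracket is nonnegative, so $v_{k-1}\le\rho v_{k-2}$. By induction this ratio bound holds for all $i\ge1$.

Normalize to $v_1=1$ and take a pointwise convergent subsequence as $k_0\to\infty$. The limit satisfies every row $k\ge3$. Rows 1 and 2 give
$$P=A_1+3v_2-4\rho v_3,\qquad Q=3+A_2v_2+5v_3-6\rho v_4,$$
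which obey the stated bounds. ∎

Apply the lemma at $\omega=\omega_j$ and take the scalar product with $y^l$. Since $J(\omega_l)y^l=0$ and $J(\omega_j)-J(\omega_l)$ is diagonal,
$$Qy_2^l-Py_1^l=-\frac{\omega_l^2-\omega_j^2}{V_1}\sum_k\frac{z_ky_k^l}k\Big(1-\frac{2k^2}{\omega_j+\omega_l}\Big).\tag{S12}$$
For $l=j$ this says
$$y_2^j=\tau_jy_1^j,\qquad0<\tau_j=P/Q\le\tfrac13A_1(\omega_j)+\rho.\tag{S13}$$
If $y_1^j$ vanished, so would $y_2^j$, and the recurrence would give $\nu_j=0$. Hence $y_1^j\ne0$.

### Positivity of the residues

Fix $j$ and let $h_l=y_2^l-\tau_jy_1^l$. Substituting Eq. (4) in Eq. (6) gives
$$R_j=\frac{2\omega_jV_1\delta_e}C\,(y_1^j)^2\Big[D(1+2\rho\tau_j)^2+\tan^2\theta\,(D-\delta_e\Xi_j)\Big],\tag{S14}$$
$$\Xi_j=\frac{8\rho^2V_1}C\sum_{l\ne j}\frac{\omega_lh_l^2}{\omega_l^2-\omega_j^2}.$$
By Eq. (S10) it suffices to show $\Xi_j<1$. Terms with $l<j$ are nonpositive, so we need only bound those with $l>j$.

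First, $\omega_l\ge4$ for $l\ge2$. A real function $\sum_{k\ge2}f_ke_k$ has the same Rayleigh quotient for $H$ as $\sum_{k\ge2}f_ke^{ikx}$. Multiplying the latter by $e^{-2ix}$ preserves its potential energy and lowers its kinetic energy by at least 4. The quotient is therefore at least $E_0+4$. These functions form a subspace of codimension one in the odd sector, and two in the even sector, which also contains $\psi_0$. The min–max principle gives the claim.

Equation (S12) now implies, for $l>j$,
$$\frac{|h_l|}{\omega_l^2-\omega_j^2}\le\frac1{3V_1}\sum_k\rho^{k-1}w_k\frac{|y_k^l|}k,\qquad w_k=\max\{1,\tfrac12k^2-1\}.\tag{S15}$$

Second, $A_1(\omega_j)\le A_1(\omega_l)$ because $\omega_j+\omega_l>2$. Use Eq. (S13) for both modes, together with the first row of the recurrence, $A_1y_1=3y_2+4\rho y_3$. This gives
$$|h_l|=|\tau_l-\tau_j|\,|y_1^l|\le|\Lambda_l|,\qquad\Lambda=\rho e_1+e_2+\tfrac43\rho e_3.\tag{S16}$$

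Since $|\Lambda'|\le2+5\rho$ and $|e_k'|\le k$, Cauchy–Schwarz and the sum rule (3) give
$$\sum_l\omega_l|\Lambda_l|\,|y_k^l|\le(2+5\rho)k .$$
Multiplying Eqs. (S15) and (S16) and summing over $l$, we obtain
$$\Xi_j\le\frac{8\rho^2}{3C}(2+5\rho)S(\rho),\qquad S(\rho)=\sum_k\rho^{k-1}w_k=\frac32+\frac{1+\rho}{2(1-\rho)^3}-\frac1{1-\rho}.$$
By Eq. (S10), $\rho\le1/4$ and $\rho^2/C\le1/16$. Therefore
$$\Xi_j\le\frac16\cdot\frac{13}4\cdot\frac{89}{54}=\frac{1157}{1296}<1,$$
independently of $j$, $\lambda$, and $\kappa$. All $R_j$ are positive, and Theorem 2 proves the claim for $g=0$.

### Weak interactions

The fixed point of $\Phi$ is nondegenerate, so it persists for small $g$. The even $F(0)$ stays positive, and the odd one stays zero by symmetry. Equations (3) and (6) give
$$R_j\ge|\mathbf p_j|^2\Big[D-\frac{4\langle G_1'^2+G_2'^2\rangle}{\omega_{j+1}^2-\omega_j^2}\Big].$$
Since $\omega_j=j^2+O(1)$ uniformly for small $g$, this is nonnegative beyond some index independent of $g$. The finitely many remaining residues stay positive by continuity. Theorem 2 completes the proof of Theorem 3. ∎

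## IV. Response of the Goldstone Mode

Translating the lattice by $X$ gives $\delta V=-XV'$ and $\delta n=-Xn'$. By Eq. (3), the corresponding amplitudes are $q_j=2X(V')_j/\omega_j$. Hence, for any $h$,
$$\sum_j\frac{2h_j(V')_j}{\omega_j}=\langle h'\rangle.$$
In the odd sector $G_1=V'/2|a|$, so
$$\Sigma_{11}(0)=\delta_e(1+4\rho B/C)=\delta_o,\qquad\Sigma_{12}(0)=-\kappa .$$
This is Eq. (7). Equation (8) follows from Eq. (S9) at $\omega=-i\gamma$. For $U=0$, $G_2=-\tan\theta\,G_1$ and $\Sigma_{22}(0)=\kappa^2/\delta$.

The displacement is $X=-\zeta_1/|a|$. If sources $s_1,s_2$ are added to the left sides of Eq. (S8), inverting $M$ gives
$$\lim_{\omega\to0}(-i\omega)X(\omega)=\frac{\mathcal As_1(0)-s_2(0)}{|a|}.\tag{S17}$$

### Kick

Split the initial velocity field as
$$v=\frac{vf_s}{2\pi n}+v\Big(1-\frac{f_s}{2\pi n}\Big).$$
The first part carries all of the phase winding and a uniform current. It is stationary at linear order, and its mean velocity is $f_sv$.

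The second part has no winding and produces $\dot n=-vn'$, so $\dot q_j(0)=2v(V')_j/\omega_j$. With atomic mass $1/2$, its kinetic energy is $(1-f_s)v^2/4$. Equating this to $\sum_j\dot q_j^2/4\omega_j$ gives
$$\sum_j\frac{(V')_j^2}{\omega_j^3}=\frac{1-f_s}4 .$$

In the Laplace transform, these initial data act as sources with $s_i(0)=\sum_jG_{ij}\dot q_j(0)/\omega_j^2$. In particular, $s_1(0)=(1-f_s)v/4|a|$. Because the zero of $F$ is simple, $X$ and the $q_j$ have finite long-time (Abel) averages, and the second part carries no average current. Equation (S17) is the stopping distance. For $U=0$, $s_2=-(\kappa/\delta)s_1$, which gives Eq. (9).

### Noise

In the linearized quantum Langevin equations, vacuum input supplies sources with symmetrized correlations
$$\langle s_i(t)s_{i'}(t')\rangle=\frac{\kappa}{2N}\,\delta_{ii'}\,\delta(t-t').$$
By Eq. (S17), the zero-frequency spectral density of $\dot X$, which defines $2\mathcal D$, is $\kappa(1+\mathcal A^2)/(2N|a|^2)$. This is Eq. (10).
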